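# A short proof that near-optimal market segmentations can be learned from samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cummings, Devanur, Huang and Wang (SODA 2020) proved that an intermediary can learn a near-optimal market segmentation from polynomially many samples when each buyer type has an MHR-like value distribution, even if the seller's beliefs are slightly wrong. We give a short, self-contained proof consisting of two elementary lemmas and one linear program. It reduces the number of samples per type from $\tilde O(T^8\varepsilon^{-12})$ to $\tilde O(\varepsilon^{-4})$, where $T$ is the number of types. The exponent 4 is optimal in their seller model.

## 1. Introduction

An intermediary sees a buyer's type, which is a noisy signal of her value. He assigns her to a market segment and reports the segment to a seller, who posts a price. The intermediary maximizes a combination of revenue and consumer surplus. There are $T$ types and $V$ possible values.

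The intermediary knows the value distributions only through samples, and the seller knows them only up to an error $\varepsilon_S$. The difficulty is that an optimal segmentation typically leaves the seller indifferent between a low price and a much higher one. A tiny error can then destroy the consumer surplus.

### Previous work

Bergemann, Brooks and Morris [1] studied the case in which the intermediary sees the value itself. Cummings, Devanur, Huang and Wang [3] introduced the model above. Their main theorem is the following.

> **Theorem 3.2 of [3].** If all value distributions are MHR-like, then a segmentation that is optimal up to an additive $\varepsilon$ can be learned from $\mathrm{poly}(1/\varepsilon,T,\log V)$ samples in $\mathrm{poly}(1/\varepsilon,T,V)$ time.

I know of no other proof of this theorem and no improvement of its bounds.

The proof in [3] first projects the empirical distributions onto the MHR-like class and optimizes. It then makes each segment robust by mixing in a specially chosen type. The existence of that type (Lemma 3.3 of [3]) is proved by contradiction through seven auxiliary lemmas, including a probabilistic argument with harmonic weights and a three-case analysis. The projection needs its own algorithm and a geometric proof.

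General robustness theorems for Bayesian persuasion, such as that of Chen and Lin [2], do not give the result. They require every action to be strictly optimal somewhere by a fixed gap, and their loss is inversely proportional to that gap. Here a price need not be optimal in any segment. Moreover, lowering a price by one grid step costs the seller at most $1/V$.

### What is new

We replace the search for a special type by a direct dichotomy. In a segment with optimal price $p$, call a type *high* if its own monopoly price is at least $p+\varepsilon$. Either revealing every type to the seller costs little, or revealing a suitable fraction of the high types costs little and makes the rest of the segment robust.

The dichotomy is used only in the analysis, and only for the true distributions. The algorithm is a single linear program on the raw empirical distributions, so no projection is needed.

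| | [3] | This paper |
|---|---|---|
| Algorithm | project, optimize, robustify | one linear program |
| Loss when all errors are at most $\varepsilon_S$ | $O(\varepsilon_S^{1/6}T^{2/3}\log^{1/6}V)$ | $O(\varepsilon_S^{1/2})$, which is tight |
| Samples per type | $\tilde O(T^8\varepsilon^{-12})$ | $\tilde O(\varepsilon^{-4})$ |
| MHR-like conditions used | all four | the first three |

The bounds quoted for [3] come from its equation (3). We do not treat its separate bandit model.

**Credit.** The aim of making high prices unattractive by a margin comes from [3]. So does the chord inequality inside Lemma 1(b), which is essentially their Lemma C.2 and which we reprove in a few lines. Optimizing subject to robust incentive constraints is a standard device; see Zu, Iyer and Xu [6]. Lipnowski, Ravid and Shishkin [5] perturb beliefs towards the states beyond a cutoff to prove a qualitative result on tie-breaking, which is similar in spirit to our split into high and low types.

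The only outside results used in the proof are Hoeffding's inequality and the polynomial-time solvability of linear programs.

## 2. Model and statement

Values and prices lie in $P=\{1/V,2/V,\dots,1\}$. Type $t\in\{1,\dots,T\}$ has a known probability $\tau_t>0$ and an unknown value distribution $F_t$ on $P$. (In [3], $\tau$ is uniform.) Fix $\lambda\in[0,1]$. The sale probability, revenue, consumer surplus and intermediary's payoff at a price $p$ are

$$q_t(p)=\Pr_{F_t}[v\ge p],\qquad R_t(p)=p\,q_t(p),$$

$$C_t(p)=\mathbb E_{F_t}(v-p)^+=\frac1V\sum_{s\in P,\ s>p}q_t(s),\qquad u_t=\lambda R_t+(1-\lambda)C_t .$$

For all prices $p$ and $s$, these definitions give

$$0\le u_t(p)\le \mathbb E_{F_t}[v],\qquad C_t(s)\ge C_t(p)-(s-p)^+. \tag{1}$$

**Segmentations.** A *segment* is a vector $x\in\mathbb R_{\ge0}^T$ of type masses. Write $|x|=\sum_t x_t$ and $R_x=\sum_t x_tR_t$, and define $u_x$ likewise. A *monopoly price* of $x$ is a maximizer of $R_x$.

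A *segmentation* is a list of segments summing to $\tau$. A buyer of type $t$ is sent to segment $x$ with probability $x_t/\tau_t$. If the seller posts $p_x$ in segment $x$, the payoff is $\sum_x u_x(p_x)$.

The benchmark $\mathrm{OPT}$ is the largest payoff over all segmentations and all choices of monopoly prices $p_x$. Thus the benchmark breaks ties in the intermediary's favor. Finite lists suffice, because segments with the same price can be merged.

**The seller.** The seller believes in distributions whose sale probabilities satisfy $|\tilde q_t(p)-q_t(p)|\le\varepsilon_S$ for all $t$ and $p$. In each segment she posts a price that maximizes her believed revenue. Her beliefs and tie-breaking are otherwise arbitrary. In the sampling model of [3], the intermediary has $m$ independent samples per type and $\varepsilon_S=O(m^{-1/2}\log(mV))$.

**The distributions.** A distribution with sale probability $q$, revenue $R$ and monopoly price $r$ is *MHR-like* [3, Definition 3.1] if it satisfies the following conditions.

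- **(A1)** Revenue is concave as a function of the sale probability. That is, for all prices $p<a<b$,
$$\big(q(p)-q(b)\big)R(a)\ \ge\ \big(q(a)-q(b)\big)R(p)+\big(q(p)-q(a)\big)R(b).$$
- **(A2)** $R(p)\le\big(1-\tfrac14(q(r)-q(p))^2\big)R(r)$ for every price $p$.
- **(A3)** $q(r)\ge 1/e$.
- **(A4)** $R(r)\ge \mathbb E[v]/e$.

As in the proofs of [3], concavity applies to all prices in $P$ (see also Section 6). We never use (A4).

Throughout, fix $\varepsilon\in(0,1]$ and put

$$c=\frac1{504}<\frac1{25e^3},\qquad \delta=\frac{c\,\varepsilon^2}{7}.$$

Replacing the constants in (A2) and (A3) by other positive constants only changes $c$.

**Theorem.** *Suppose every $F_t$ satisfies (A1)–(A3). Given estimates with $|\hat q_t(p)-q_t(p)|\le\delta$ for all $t$ and $p$, one linear program with $TV$ variables computes a segmentation whose payoff is at least $\mathrm{OPT}-6\varepsilon$ against every seller with $\varepsilon_S\le\delta$.*

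**Corollary** (Theorem 3.2 of [3], strengthened). *Under the same hypotheses on the $F_t$, in the sampling model of [3],*

$$m=O\big(\varepsilon^{-4}(\log T+\log^2(2V/\varepsilon))\big)$$

*samples per type suffice to compute a segmentation with expected payoff at least $\mathrm{OPT}-\varepsilon$ in $\mathrm{poly}(1/\varepsilon,T,V)$ time.*

As usual, $\lambda$, $\tau$ and $\varepsilon$ are taken to be rational, and the running time is also polynomial in their bit length.

## 3. One type

**Lemma 1.** *Let a distribution with monopoly price $r$ satisfy (A1)–(A3).*

- **(a)** *$R$ is nonincreasing on the prices that are at least $r$.*
- **(b)** *For prices $p<a\le r$, we have $R(a)-R(p)\ge c\,(a-p)(r-p)$.*
- **(c)** *If $r\ge\varepsilon^2$, then $R(r)-R(b)\ge c\,\varepsilon^2$ for every price $b\ge r+\varepsilon$.*
- **(d)** *If $r<\varepsilon^2$, then $\mathbb E[v]\le2\varepsilon$.*

*Proof.* For any prices $p$ and $s$, expanding $R$ gives

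$$(s-p)\,q(s)=R(s)-R(p)+p\,\big(q(p)-q(s)\big). \tag{2}$$

Given any price $p$, write $R(r)-R(p)=\rho^2R(r)$ with $\rho\in[0,1]$. By (A2), $|q(p)-q(r)|\le2\rho$. So (2) with $s=r$, together with (A3), gives

$$|r-p|/e\ \le\ \rho^2r+2\rho p\ \le\ \rho\,(r+2p).$$

Since $R(r)\ge r/e$, it follows that

$$R(r)-R(p)\ \ge\ \frac r{e^3}\left(\frac{r-p}{r+2p}\right)^2. \tag{3}$$

(a) As $r$ maximizes $R$, it suffices to consider prices $r<a<b$. Condition (A1) with $p=r$, together with $R(r)\ge R(b)$, gives $(q(r)-q(b))(R(a)-R(b))\ge0$. The first factor is positive, because $q(b)\le r\,q(r)/b<q(r)$.

(b) Put $X=R(a)-R(p)$ and $Y=R(r)-R(p)$. Since $r+2p\le3\sqrt r$, inequality (3) gives $Y\ge c(r-p)^2$. Condition (A1) with $b=r$ rearranges to

$$X\,\big(q(p)-q(r)\big)\ \ge\ Y\,\big(q(p)-q(a)\big),$$

which also holds trivially if $a=r$. Multiply by $p$, add $XY$ to both sides, and apply (2):

$$X\,(r-p)\,q(r)\ \ge\ Y\,(a-p)\,q(a).$$

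Since $q(a)\ge q(r)>0$, we get $X\ge Y(a-p)/(r-p)\ge c(a-p)(r-p)$.

(c) The ratio $(b-r)/(r+2b)$ increases with $b$. So it is at least $\varepsilon/(3r+2\varepsilon)\ge\varepsilon/(5\sqrt r)$. Now apply (3) at the price $b$.

(d) Rounding $\varepsilon$ up to a price shows that $\varepsilon\Pr[v\ge\varepsilon]\le R(r)\le r<\varepsilon^2$. Hence $\mathbb E[v]\le\varepsilon+\Pr[v\ge\varepsilon]\le2\varepsilon$. ∎

## 4. One segment

Call a segment $z$ *safe at $p$* if

$$R_z(p)-R_z(b)\ \ge\ c\,\varepsilon^2|z|\qquad\text{for every price } b\ge p+\varepsilon .$$

This condition is linear in $z$, so a sum of segments that are safe at $p$ is safe at $p$. The next lemma is the heart of the proof.

**Lemma 2.** *Let $p$ be a monopoly price of a segment $x$. Then there are segments $(z^s)_{s\in P}$, with $z^s$ safe at $s$, such that*

$$\sum_s z^s\le x\qquad\text{and}\qquad\sum_s u_{z^s}(s)\ \ge\ u_x(p)-4\varepsilon|x| .$$

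*Proof.* Let $r_t$ be the monopoly price of type $t$, and start with every $z^s=0$. To *reveal* a vector $w$ with $0\le w\le x$, do the following for each type $t$.

- If $r_t\ge\varepsilon^2$, add mass $w_t$ of type $t$ to $z^{r_t}$. This piece is safe at $r_t$ by Lemma 1(c). By (1) and $R_t(r_t)\ge R_t(p)$, we have $u_t(r_t)\ge u_t(p)-(r_t-p)^+$.
- If $r_t<\varepsilon^2$, discard the mass $w_t$. Here $u_t(p)\le2\varepsilon$ by (1) and Lemma 1(d).

Compared with $u_w(p)$, revealing $w$ therefore loses at most

$$\sum_t w_t\,(r_t-p)^+ +2\varepsilon|x|. \tag{4}$$

Write $x=h+\ell$, where $h$ is the restriction of $x$ to the types with $r_t\ge p+\varepsilon$. Put

$$D=\sum_t h_t\,(r_t-p).$$

**Case 1: $D\le\varepsilon|x|$.** Reveal all of $x$. By (4), the loss is at most $D+\varepsilon|\ell|+2\varepsilon|x|\le4\varepsilon|x|$.

**Case 2: $D>\varepsilon|x|$.** Let $\eta=\varepsilon|x|/D\in(0,1)$. Reveal $\eta h$, and add the remainder

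$$y=x-\eta h=(1-\eta)\,x+\eta\,\ell$$

to $z^p$. By (4), the loss is at most $\eta D+2\varepsilon|x|=3\varepsilon|x|$. It remains to show that $y$ is safe at $p$.

Let $a$ be the least price that is at least $p+\varepsilon$; it exists because $h\ne0$. The types in $\ell$ have $r_t<a$, and those in $h$ have $r_t\ge a$. For every price $b\ge a$,

$$R_\ell(p)-R_\ell(b)\ \ge\ R_\ell(p)-R_\ell(a)\ \ge\ R_h(a)-R_h(p)\ \ge\ c\,\varepsilon D .$$

The first inequality is Lemma 1(a), the second is $R_x(p)\ge R_x(a)$, and the third is Lemma 1(b). Since also $R_x(p)\ge R_x(b)$, we conclude that

$$R_y(p)-R_y(b)\ \ge\ \eta\,c\,\varepsilon D\ =\ c\,\varepsilon^2|x|\ \ge\ c\,\varepsilon^2|y|. \qquad∎$$

## 5. The algorithm

Define $\hat R$ and $\hat u$ from the estimates $\hat q$ by the formulas of Section 2. Solve the following linear program in the variables $z^p\in\mathbb R^T_{\ge0}$, $p\in P$:

$$
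\begin{aligned}
\text{maximize}\quad&\sum_p\hat u_{z^p}(p)\\
\text{subject to}\quad&\sum_p z^p\le\tau,\\
&\hat R_{z^p}(p)-\hat R_{z^p}(b)\ \ge\ 5\delta\,|z^p|\qquad\text{for all }p,b\in P\text{ with }b\ge p+\varepsilon .
\end{aligned}
$$

The program is bounded, and the zero solution is feasible. Output the segments $z^p$ together with the leftover segment $\tau-\sum_pz^p$.

**Proof of the Theorem.** For every segment $z$ and at every price, $\hat R_z$ and the seller's believed revenue are both within $\delta|z|$ of $R_z$. Likewise, $\hat u_z$ is within $\delta|z|$ of $u_z$.

*The program has a large value.* Apply Lemma 2 to each segment of an optimal segmentation, and add the results price by price. This gives segments $z^p$, safe at $p$, with $\sum_pz^p\le\tau$ and $\sum_pu_{z^p}(p)\ge\mathrm{OPT}-4\varepsilon$. Their true revenue margins are at least $c\varepsilon^2|z^p|=7\delta|z^p|$, so their estimated margins are at least $5\delta|z^p|$. They are therefore feasible, and the value of the program is at least $\mathrm{OPT}-4\varepsilon-\delta$.

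*Every feasible solution earns nearly its value.* Let $z=z^p\neq0$ belong to a feasible solution, and let $s$ be the price the seller posts in this segment. She believes that $s$ is at least as good as $p$, so

$$R_z(s)\ \ge\ R_z(p)-2\delta|z|.$$

The constraints give $R_z(b)\le R_z(p)-3\delta|z|$ for every price $b\ge p+\varepsilon$. Hence $s<p+\varepsilon$.

Moving from $p$ to $s$ thus lowers revenue by at most $2\delta|z|\le\varepsilon|z|$. By (1), it lowers consumer surplus by at most $\varepsilon|z|$. Therefore

$$u_z(s)\ \ge\ u_z(p)-\varepsilon|z|\ \ge\ \hat u_z(p)-(\varepsilon+\delta)|z|.$$

Sum over $p$, and note that the leftover segment has nonnegative payoff. The output earns at least $\mathrm{OPT}-5\varepsilon-2\delta\ge\mathrm{OPT}-6\varepsilon$. ∎

**Proof of the Corollary.** Let $\hat q_t(p)$ be the fraction of the samples of type $t$ that are at least $p$. Hoeffding's inequality [4] gives

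$$\Pr\big[\,|\hat q_t(p)-q_t(p)|>\delta\,\big]\le2e^{-2m\delta^2}.$$

By a union bound, all $TV$ estimates are $\delta$-accurate with probability at least $1-\varepsilon$ once $m\ge\ln(2TV/\varepsilon)/(2\delta^2)$. The seller's error $\varepsilon_S=O(m^{-1/2}\log(mV))$ is at most $\delta$ once $m$ exceeds a sufficiently large constant times $\varepsilon^{-4}\log^2(2V/\varepsilon)$.

Payoffs lie in $[0,1]$, so the Theorem gives expected payoff at least $\mathrm{OPT}-7\varepsilon$. Replace $\varepsilon$ by $\varepsilon/7$. The program has $TV$ nonnegative variables, at most $T+V^2$ further constraints, and coefficients of polynomial bit length. It can therefore be solved in polynomial time. ∎

## 6. Two complements

The proof above is complete. This section shows that its rate is optimal and that our reading of (A1) is the necessary one.

### The rate is optimal

**Proposition.** *Let $0<\sigma\le1/100$, let $V\ge1/\sigma$ be odd, and let $\lambda=0$. There is an MHR-like instance with one type, and a seller with error at most $\sigma$, against whom every segmentation earns at most $\mathrm{OPT}-\sqrt\sigma/8$.*

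*Proof.* Take the uniform distribution on $P$ and put $r=(V+1)/(2V)\in P$. Then $\mathbb E[v]=r$, $q(p)=2r-p$, and

$$R(p)=r^2-(p-r)^2=r^2-\big(q(p)-q(r)\big)^2 .$$

So $r$ is the monopoly price and (A1)–(A4) hold. With one type, all segments have the same value distribution, so $\mathrm{OPT}=C(r)$.

Let $b$ be the largest price that is at most $r+\sqrt\sigma/2$. Let the seller believe $\tilde q(p)=\max\{q(p),\,q(b)+\sigma\}$ for $p\le b$, and $\tilde q(p)=q(p)$ for $p>b$. This defines a distribution with error at most $\sigma$, and $\tilde q$ differs from $q$ only on $(b-\sigma,b]$.

Her believed revenue at $b$ is at least $r^2-\sigma/4+\sigma/2>r^2$. So in every segment she posts a price $s\in(b-\sigma,b]$. Then $s-r\ge\sqrt\sigma/2-2\sigma\ge0.3\sqrt\sigma$ and $q(s)\ge0.45$. Hence

$$C(r)-C(s)\ \ge\ (s-r)\,q(s)\ \ge\ \sqrt\sigma/8. \qquad∎$$

The model of [3] allows a seller error of order $m^{-1/2}$. In that model, for small $\varepsilon$ and odd $V\ge\varepsilon^{-2}$, a loss of at most $\varepsilon$ therefore requires $m=\Omega(\varepsilon^{-4})$. This lower bound comes from the seller's error. It makes no claim about a seller who knows the distributions exactly.

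### Concavity on the support alone is not enough

If (A1) were required only at values in the support, Theorem 3.2 of [3] would be false.

Take $V=5$ and $\lambda=0$, and measure money in units of $1/5$. Take two equally likely types, uniform on $\{3,4\}$ and on $\{2,5\}$. Their revenues at prices $1,\dots,5$ are $(1,2,3,2,0)$ and $(1,2,\frac32,2,\frac52)$. Both types satisfy (A2)–(A4) and are concave on their supports.

The segments $(\frac14,\frac12)$ and $(\frac14,0)$, at their monopoly prices 2 and 3, show that $\mathrm{OPT}\ge\frac54$. Now let the seller overestimate the probability of each type's higher value by an arbitrarily small amount. She then strictly prefers price 4 to prices 1 and 2 in every segment. Her price is always at least 3, so every segmentation earns at most $\frac34$.
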